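\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\R{\mathbb R}
\def\SS{{\mathcal S}^N}
\def\eps{\varepsilon}
\def\Lip{{\rm Lip}_\eps}
\def\qed{\hfill$\Box$\medskip}

\begin{document}

\title{Local Gradient Estimates by the Weak Bernstein Method without Cut-off Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\noindent {\bf Key-words}: Fully nonlinear elliptic and parabolic equations, interior gradient bounds, weak Bernstein method, viscosity solutions.
\\
{\bf MSC}: 35B45, 35D40, 35J60, 35K55

\begin{abstract}
{\footnotesize We give a short proof of the local gradient bounds of G.~Barles for continuous viscosity solutions of fully nonlinear, possibly degenerate, elliptic equations. The usual doubling of variables, with a quadratic test-function, shows that an approximate Lipschitz bound improves by a fixed factor on a slightly smaller ball. The theorem follows by iteration. The three structure conditions of the original result are treated at once, and under each of them the bound turns out to be independent of the oscillation of the solution.}
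\end{abstract}

In Bernstein's method, one bounds the gradient of a solution $u$ of an elliptic equation by differentiating the equation and applying the Maximum Principle to $|Du|^2$ (see \cite[Chap.~15]{GT}). This requires a smooth solution. The weak Bernstein method of Barles \cite{B91} reaches solutions which are only continuous, by studying instead the maximum points of $u(x)-u(y)-L|x-y|$.

Local bounds are more delicate. The usual approach is to multiply $|x-y|$ by a weight which blows up at the boundary of a ball. It is followed by Armstrong and Tran \cite{AT} for viscous Hamilton--Jacobi equations (see also the earlier estimates of Capuzzo Dolcetta, Leoni and Porretta \cite{CDLP}), and by Birindelli, Galise and Ishii \cite{BGI} for equations with a homogeneous second-order part and a power of the gradient. The general equation
\begin{equation}\label{eq}
F(x,u,Du,D^2u)=0\quad\hbox{in }\Omega
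\end{equation}
is treated by Barles in \cite{B17}. Here $\Omega\subset\R^N$ is a domain and $F(x,r,p,M)$ is nonincreasing in $M\in\SS$, the space of symmetric $N\times N$ matrices. The main theorem of \cite{B17} gives a local gradient bound under any of three structure conditions. Its proof, the only one we know of in this generality, uses the test-function
$$\varphi\bigl(LC(x)(|x-y|+\alpha)\bigr),$$
where $\varphi$ and $C$ are built from blow-up solutions of two nonlinear ODEs. Most of the work goes into estimating the derivatives of this function, case by case.

The purpose of this article is to prove the same theorem with a polynomial of degree two as test-function. We fix $\eps>0$ and consider the inequality
$$u(x)-u(y)\leq \mu|x-y|+\eps .$$
By uniform continuity it holds on a closed ball for some large $\mu$, over which we have no control. We show that $\mu$ can be divided by a fixed $\theta>1$ if the ball is slightly reduced. The point is that the inequality already known locates the maximum point in the doubling of variables and almost determines the size of the gradient there, so that no weight is needed. The losses of radius are summable, and finitely many steps bring $\mu$ down to a level which depends neither on $\eps$ nor on $u$. In particular the dependence on the oscillation of $u$, present in two of the three cases of \cite{B17}, disappears.

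Several ingredients are borrowed. As in \cite{B91,B17}, we differentiate $F$ along a path joining the two jets, and the matrix component of our path is the one that \cite{B17} credits to P.~Cardaliaguet. Additive quadratic localization is familiar from the Ishii--Lions method \cite{IL}. Segments are subdivided for a related purpose in \cite{BGI}, following the approach of \cite{AT}. Finally, the summation of radii is of the same nature as in the doubling lemma of Pol\'a\v{c}ik, Quittner and Souplet \cite{PQS}. What we believe to be new is the improvement step, Proposition~\ref{step}. The only result of viscosity theory that we use is the Crandall--Ishii lemma.

\section{Some preliminary results}

Solutions are understood in the viscosity sense, and $\overline{D^{2,\pm}}$ denote the closed semijets of \cite{CIL}. Following \cite{B17}, we call $\mathcal K$ the set of continuous functions $\chi:[0,+\infty)\to[0,+\infty)$ which vanish on $[0,1]$, increase on $[1,+\infty)$ and satisfy
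$$\chi(t)=O(t^\beta)\ \hbox{ as }t\to+\infty\ \hbox{ for some }0<\beta<1/2,\qquad \int_1^{+\infty}\frac{dt}{t\chi(t)}<+\infty .$$

We need two standard facts. The first is the Crandall--Ishii lemma, written with a resolvent.

\begin{lemma}\label{CI}
Let $v,u$ be continuous, let $0<h'<h$, and suppose that $v(x)-u(y)-|x-y|^2/(2h)$ has an interior local maximum at $(x,y)$. Set $p=(x-y)/h$. Then there are $X,Y\in\SS$ such that $(p,X)\in\overline{D^{2,+}}v(x)$, $(p,Y)\in\overline{D^{2,-}}u(y)$ and
$$I+tY>0\ \hbox{ for }0\leq t\leq h',\qquad X\leq Y(I+h'Y)^{-1}.$$
\end{lemma}

\noindent{\bf Proof.} For any $\gamma>1/h$, \cite[Theorem~3.2]{CIL} provides elements $(p,X)$, $(p,Y)$ of these semijets with
\begin{equation}\label{XY}
Xe\cdot e-Ye'\cdot e'\leq\gamma|e-e'|^2\quad\hbox{for all }e,e'\in\R^N .
\end{equation}
Take $\gamma<1/h'$. The choice $e=0$ gives $Y\geq-\gamma I$, whence the first claim. The choice $e'=(I+h'Y)^{-1}e$ gives $Xe\cdot e\leq Ye'\cdot e'+h'|Ye'|^2=Ye'\cdot e$, which is the second. \qed

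The second fact allows us to use, along a curve, an inequality which holds only almost everywhere.

\begin{lemma}\label{ae}
Let $\xi$ be a $C^1$ curve in a Euclidean space and let $G$ be Lipschitz continuous near $\xi(\tau_0)$. If $DG(\zeta)\cdot\xi'(\tau_0)\geq\kappa$ for a.e.\ $\zeta$ near $\xi(\tau_0)$, then
$$G(\xi(\tau_0+t))\geq G(\xi(\tau_0))+\kappa t+o(t)\quad\hbox{as }t\to0^+ .$$
\end{lemma}

\noindent{\bf Proof.} For small $t>0$, the inequality $G(\xi(\tau_0)+t\xi'(\tau_0))\geq G(\xi(\tau_0))+\kappa t$ holds for the mollifications of $G$, hence for $G$. Since $G$ is Lipschitz continuous, its left-hand side is $G(\xi(\tau_0+t))+o(t)$. \qed

\section{The Main Result}

Below, $F$ and its partial derivatives $F_x,F_r,F_p,F_M$ are evaluated at $(x,r,p,M)$, and $F_M\cdot M^2={\rm Tr}(F_MM^2)$. The assumptions are those of \cite[Theorem~2.1]{B17}.

\begin{theorem}\label{main}
Let $F:\Omega\times\R\times\R^N\times\SS\to\R$ be locally Lipschitz continuous, and Lipschitz continuous in $M$ (that is, $\|F_M\|_\infty<+\infty$), with $F_M\leq0$ and $F_r\geq0$ a.e. Suppose that one of the following conditions holds for some $\chi\in\mathcal K$ and $0<\eta\leq1$.

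\medskip
\noindent{\rm (i)} For every $K>0$ there is $L=L(F,K)$ such that
\begin{multline*}
-(1+\eta)|F_x||p|\bigl(1+K\chi(\eta|p|)\bigr)-K|F_p||p|^2\bigl(1+K\chi(\eta|p|)\bigr)\chi(\eta|p|)\\
-\frac{F_M\cdot M^2}{1+\eta}\geq\eta+K\Bigl(|p|\bigl(1+K\chi(\eta|p|)\bigr)\chi(\eta|p|)\Bigr)^2
\end{multline*}
a.e.\ in $\{|F|\leq K\eta|p|(1+K\chi(\eta|p|))+\eta,\ |p|\geq L\}$.

\medskip
\noindent{\rm (ii)} For every $K>0$ there is $L=L(F,K)$ such that
$$-(1+\eta)|F_x||p|-K|F_p||p|^2\chi(\eta|p|)-\frac{F_M\cdot M^2}{1+\eta}\geq\eta+K|p|^2\chi(\eta|p|)^2$$
a.e.\ in $\{|F|\leq K|p|+\eta,\ |p|\geq L\}$.

\medskip
\noindent{\rm (iii)} For every $K>0$ there is $L=L(F,K)$ such that
\begin{multline}\label{S}
-(1+\eta)|F_x||p|+(1-\eta)^2F_r|p|^2-K|F_p||p|^2\chi(\eta|p|)-\frac{F_M\cdot M^2}{1+\eta}\\
\geq\eta+K|p|^2\chi(\eta|p|)^2
\end{multline}
a.e.\ in $\{|F|\leq K|p|+\eta,\ |p|\geq L\}$.

\medskip
\noindent Then, for any solution $u\in C(\Omega)$ of \eqref{eq} and any ball $\overline{B(x_0,R)}\subset\Omega$,
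$$|u(x)-u(y)|\leq\bar L|x-y|\quad\hbox{for all }x,y\in B(x_0,R/2),$$
where $\bar L$ depends only on $F$ and $R$.
\end{theorem}

The conclusion is stronger than in \cite{B17}, where $\bar L$ also depends on the oscillation of $u$ in cases (ii) and (iii).

The model example is
$$-\Delta u+|Du|^m=f(x),$$
with $m>1$ and $f$ bounded and Lipschitz continuous. Take $\chi(t)=((t-1)^+)^\beta$ with $0<\beta<\min(1/2,m-1)$. If $|F|\leq K|p|+\eta$ and $|p|$ is large, then ${\rm Tr}(M)\geq|p|^m/2$, so that $-F_M\cdot M^2={\rm Tr}(M^2)\geq|p|^{2m}/(4N)$. The other terms in (ii) are $O(|p|^{m+1+\beta})=o(|p|^{2m})$, and the theorem applies.

For $m=1$ no bound can be independent of the oscillation, as the solutions $Ae^{x_1}$, $A>0$, of $-\Delta u+|Du|=0$ show. This does not conflict with the theorem. Contrary to a remark in \cite{B17}, this equation does not satisfy (ii): for $K>1$ the set in (ii) contains a neighborhood of the points with $M=0$ and $|p|>L$, and the inequality fails near these points.

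\section{Proof of Theorem~\ref{main}}\label{proof}

Condition (i), used with $K/\eta$ in place of $K$, implies (ii), and (ii) implies (iii) because $F_r\geq0$. We therefore assume (iii).

We first fix the constants. Choose $\Lambda\geq1$, depending only on $\|F_M\|_\infty$ and $N$, such that
\begin{equation}\label{Lam}
F(x,r,p,M)<F(x,r,p,M+tI)+\Lambda t\quad\hbox{for all }t>0,
\end{equation}
and set
$$K=4\Lambda,\quad L=L(F,K),\quad \delta=\frac\eta4,\quad\theta=\Bigl(1+\frac{\delta^2}8\Bigr)^{1/2},\quad\rho(\lambda)=\frac1{\chi(\eta\lambda/2)} .$$
Since $\chi\in\mathcal K$, there is $\lambda_0\geq\max(2L,16/\eta)$, depending only on $F$ and $R$, such that
\begin{equation}\label{l0}
\rho(\lambda)^{-2}\leq\lambda\ \hbox{ for all }\lambda\geq\lambda_0,\qquad\frac1{\log\theta}\int_{\lambda_0/\theta}^{+\infty}\rho(\lambda)\frac{d\lambda}\lambda\leq\frac R2 .
\end{equation}

We write $B_s=\overline{B(x_0,s)}$, and we say that $\Lip(\mu,s)$ holds if
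$$u(x)-u(y)\leq\mu|x-y|+\eps\quad\hbox{for all }x,y\in B_s .$$

\begin{proposition}\label{step}
Let $0<\eps\leq\theta-1$, $\lambda\geq\lambda_0$, $\rho=\rho(\lambda)$ and $0<s\leq R-\rho$. Then $\Lip(\theta^2\lambda,s+\rho)$ implies $\Lip(\theta\lambda,s)$.
\end{proposition}

Let us deduce the theorem. Set $\lambda_k=\theta^k\lambda_0$, $s_0=R/2$ and $s_{k+1}=s_k+\rho(\lambda_k)$. As $\rho$ is nonincreasing, $\rho(\lambda_k)\log\theta\leq\int_{\lambda_k/\theta}^{\lambda_k}\rho(\lambda)\,d\lambda/\lambda$, so $s_k\leq R$ for all $k$ by \eqref{l0}. Fix $0<\eps\leq\theta-1$. Since $u$ is bounded and uniformly continuous on $B_R$, $\Lip(\theta\lambda_k,s_k)$ holds for $k$ large. By the proposition, it passes from $k+1$ to $k$. Hence $\Lip(\theta\lambda_0,R/2)$ holds, and letting $\eps\to0$ gives the theorem with $\bar L=\theta\lambda_0$.

\medskip
\noindent{\bf Proof of Proposition~\ref{step}.} It suffices to show that
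\begin{equation}\label{short}
u(a)-u(b)\leq\lambda|a-b|+\eps\quad\hbox{for all }a,b\in B_s\hbox{ with }|a-b|\leq1/\lambda .
\end{equation}
Indeed, any segment $[x,y]\subset B_s$ can be cut into $n\leq\lambda|x-y|+1$ pieces of length at most $1/\lambda$, and then $u(x)-u(y)\leq\lambda|x-y|+n\eps\leq\theta\lambda|x-y|+\eps$.

Suppose that \eqref{short} fails for some $a,b$, and set $h=|a-b|/\lambda$. Then $0<h\lambda^2\leq1$.

\medskip
\noindent{\em Step 1: locating the maximum.} Let $(x,y)$ be a maximum point on $B_{s+\rho}\times B_{s+\rho}$ of
$$\Phi(x,y)=u(x)-u(y)-\frac{|x-y|^2}{2h}-\frac{h\lambda^2}{2\rho^2}|x-a|^2,$$
and set
$$p=\frac{x-y}h,\qquad w=\frac{u(x)-u(y)}h,\qquad q=\frac{\lambda^2}{\rho^2}(x-a).$$
From $\Phi(x,y)\geq\Phi(a,b)>h\lambda^2/2+\eps$ and from $\Lip(\theta^2\lambda,s+\rho)$, we get
$$\lambda^2+|p|^2+\frac{\lambda^2}{\rho^2}|x-a|^2<2\Bigl(w-\frac\eps h\Bigr)\leq2\theta^2\lambda|p| .$$
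In particular $w\geq\lambda|p|$ and $|p|\leq2\theta^2\lambda\leq4\lambda$. Subtracting $2\lambda|p|$, we find
$$(|p|-\lambda)^2+\frac{\lambda^2}{\rho^2}|x-a|^2<2(\theta^2-1)\lambda|p|\leq\delta^2\lambda^2 .$$
Thus
\begin{equation}\label{loc}
w\geq\lambda|p|,\qquad\bigl||p|-\lambda\bigr|<\delta\lambda,\qquad|x-a|<\delta\rho,\qquad|q|<\delta\lambda^2/\rho .
\end{equation}
Since $\lambda\rho\geq\sqrt\lambda\geq4$, we have $|x-y|=h|p|\leq2/\lambda\leq\rho/2$, while $|x-a|<\rho/4$. So $x$ and $y$ are interior points of $B_{s+\rho}$.

\medskip
\noindent{\em Step 2: joining the two jets.} Apply Lemma~\ref{CI} with $v=u-h\lambda^2|\cdot-a|^2/(2\rho^2)$ and $h'=h/(1+\eta)$. The viscosity inequalities are
\begin{equation}\label{visc}
F\bigl(x,u(x),p+hq,X+h\lambda^2\rho^{-2}I\bigr)\leq0\leq F(y,u(y),p,Y).
\end{equation}
Let $c=\Lambda\lambda^2/\rho^2$ and define, for $0\leq\tau\leq h$,
$$\xi(\tau)=\Bigl(y+\tau p,\ u(y)+\tau w,\ p+\tau q,\ Y\bigl(I+\tfrac\tau{1+\eta}Y\bigr)^{-1}\Bigr),\qquad g(\tau)=F(\xi(\tau))-c\tau .$$
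Then $g(0)\geq0$. Also $g(h)<0$, because ellipticity, \eqref{Lam} and \eqref{visc} give
$$F(\xi(h))\leq F(x,u(x),p+hq,X)<ch .$$
Hence there is $\tau_0\in[0,h)$ such that $g(\tau_0)=0$ and $g<0$ on $(\tau_0,h]$. If $P$ and $Z$ denote the last two components of $\xi(\tau_0)$, then
$$\xi'(\tau_0)=\Bigl(p,\ w,\ q,\ -\frac{Z^2}{1+\eta}\Bigr).$$

\medskip
\noindent{\em Step 3: using the structure condition.} By \eqref{loc} and \eqref{l0}, $|P-p|\leq h|q|\leq\delta/\rho\leq\delta\lambda$. So both $\lambda$ and $|p|$ differ from $|P|$ by less than $2\delta\lambda=\eta\lambda/2$. It follows that $|P|>\lambda/2\geq L$, that $\lambda$ and $|p|$ lie between $(1-\eta)|P|$ and $(1+\eta)|P|$, and that $1/\rho\leq\chi(\eta|P|)$. With \eqref{loc} and $K=4\Lambda$, this gives
\begin{equation}\label{four}
\begin{aligned}
|p|&\leq(1+\eta)|P|,&\qquad w&\geq(1-\eta)^2|P|^2,\\
|q|&\leq K|P|^2\chi(\eta|P|),&\qquad c&\leq K|P|^2\chi(\eta|P|)^2 .
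\end{aligned}
\end{equation}
Moreover
$$0\leq F(\xi(\tau_0))=c\tau_0\leq\Lambda/\rho^2\leq\Lambda\lambda\leq K|P|,$$
so $\xi(\tau_0)$ is an interior point of the set in (iii). For a.e.\ $\zeta$ close enough to $\xi(\tau_0)$, with the derivatives of $F$ taken at $\zeta$, we obtain
\begin{align*}
DF(\zeta)\cdot\xi'(\tau_0)&=F_x\cdot p+F_rw+F_p\cdot q-\frac{F_M\cdot Z^2}{1+\eta}\\
&\geq-(1+\eta)|F_x||P|+(1-\eta)^2F_r|P|^2\\
&\qquad-K|F_p||P|^2\chi(\eta|P|)-\frac{F_M\cdot Z^2}{1+\eta}\\
&\geq\frac\eta2+K|P|^2\chi(\eta|P|)^2\ \geq\ \frac\eta2+c .
\end{align*}
The first and last inequalities come from \eqref{four} and $F_r\geq0$. The middle one is \eqref{S} at $\zeta$: since $DF$ is locally bounded and $\chi$ is continuous, writing $(P,Z)$ in place of the last two components of $\zeta$ costs at most $\eta/2$.

By Lemma~\ref{ae}, $g(\tau_0+t)\geq\eta t/2+o(t)>0$ for small $t>0$. This contradicts the choice of $\tau_0$, and proves the proposition and the theorem. \qed

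\section{The parabolic case}

The argument extends to
\begin{equation}\label{par}
u_t+F(x,t,u,Du,D^2u)=0\quad\hbox{in }\Omega\times(0,T),
\end{equation}
with time localized in the same way as space. The equation no longer controls the size of $F$, so \eqref{S} is required for all large $p$. The assumption of \cite[Theorem~4.1]{B17} implies the one below. We write $Q_s=B_s\times[t_0-s,t_0+s]$.

\begin{theorem}
Let $F$ be locally Lipschitz continuous, with $\|F_M\|_\infty<+\infty$ and $F_M\leq0$ a.e. Suppose that there are $\chi\in\mathcal K$ and $0<\eta\leq1$ with the following property: for every $K>0$ there is $L$ such that $F_r\geq0$ and \eqref{S} hold a.e.\ in $\{|p|\geq L\}$. If $u$ is a continuous solution of \eqref{par} and $Q_R\subset\Omega\times(0,T)$, then
$$|u(x,t)-u(y,t)|\leq\bar L|x-y|\quad\hbox{for all }(x,t),(y,t)\in Q_{R/2},$$
where $\bar L$ depends only on $F$ and $R$.
\end{theorem}

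\noindent{\bf Proof.} We follow Section~\ref{proof}, with $\Lambda+1$ in place of $\Lambda$ in the definitions of $K$ and $c$, and with $\lambda_0$ so large that also $\rho(\lambda_0)\leq1$. Property $\Lip(\mu,s)$ now refers to pairs $(x,t),(y,t)\in Q_s$. The iteration and the reduction to \eqref{short} are unchanged.

If \eqref{short} fails for $(a,t_1),(b,t_1)\in Q_s$, we maximize
$$u(x,t)-u(y,t)-\frac{|x-y|^2}{2h}-\frac{h\lambda^2}{2\rho^2}\bigl(|x-a|^2+|t-t_1|^2\bigr)$$
over $(x,t),(y,t)\in Q_{s+\rho}$. Step~1 gives \eqref{loc} and $|t-t_1|<\delta\rho$, so the maximum is interior.

We now use the parabolic Crandall--Ishii lemma \cite[Theorem~8.3]{CIL}; the bound on time derivatives that it requires follows from \eqref{par} and the continuity of $F$. For any $\gamma>1/h$, it provides $X,Y$ satisfying \eqref{XY} and $\alpha\in\R$ such that
\begin{gather*}
\alpha+h\lambda^2\rho^{-2}(t-t_1)+F\bigl(x,t,u(x,t),p+hq,X+h\lambda^2\rho^{-2}I\bigr)\leq0,\\
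\alpha+F(y,t,u(y,t),p,Y)\geq0 .
\end{gather*}
The matrix inequalities of Lemma~\ref{CI} follow from \eqref{XY} as before. Define $\xi$ as in Step~2, with the additional constant component $t$, and let $g(\tau)=\alpha+F(\xi(\tau))-c\tau$. Since $|t-t_1|\leq1$, we have again $g(0)\geq0>g(h)$. Step~3, in which the bound on $F(\xi(\tau_0))$ is no longer needed, gives the contradiction. \qed

\begin{thebibliography}{9}

\bibitem{AT} S.~N. Armstrong and H.~V. Tran, {\em Viscosity solutions of general viscous Hamilton--Jacobi equations}, Math. Ann. 361 (2015), 647--687.

\bibitem{B91} G. Barles, {\em A weak Bernstein method for fully nonlinear elliptic equations}, Differential Integral Equations 4 (1991), 241--262.

\bibitem{B17} G. Barles, {\em Local gradient estimates for second-order nonlinear elliptic and parabolic equations by the weak Bernstein's method}, arXiv:1705.08673.

\bibitem{BGI} I. Birindelli, G. Galise and H. Ishii, {\em Balance between degenerate elliptic operators and coercive Hamiltonians}, arXiv:2608.02198.

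\bibitem{CDLP} I. Capuzzo Dolcetta, F. Leoni and A. Porretta, {\em H\"older estimates for degenerate elliptic equations with coercive Hamiltonians}, Trans. Amer. Math. Soc. 362 (2010), 4511--4536.

\bibitem{CIL} M.~G. Crandall, H. Ishii and P.-L. Lions, {\em User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{GT} D. Gilbarg and N.~S. Trudinger, {\em Elliptic Partial Differential Equations of Second Order}, 2nd edition, Springer, 1983.

\bibitem{IL} H. Ishii and P.-L. Lions, {\em Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.

\bibitem{PQS} P. Pol\'a\v{c}ik, P. Quittner and Ph. Souplet, {\em Singularity and decay estimates in superlinear problems via Liouville-type theorems, I: Elliptic equations and systems}, Duke Math. J. 139 (2007), 555--579.

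\end{thebibliography}

\end{document}
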